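\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem*{theo}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemm}{Lemma}
\newtheorem*{coro}{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remas}{Remarks}
\newtheorem*{NB}{N.B}

\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathscr I}
\newcommand{\B}{\mathscr B}
\newcommand{\Ch}{\mathscr C_0}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
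\DeclareMathOperator{\germ}{germ}
\DeclareMathOperator{\df}{def}

\title{On $\sigma$-conjugacy classes and affine Deligne--Lusztig sets\\ for Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a split Kac--Moody group, of any type, over a non archimedean local field, and let $\sigma$ be an automorphism of the field. We study the elements $b$ in the interior of the Kac--Moody--Tits semigroup up to $\sigma$-conjugacy. If $b$ has finite slope, then $b\sigma$ is conjugate, on its basin in the masure and by a pointwise limit of elements of $G$, to a basic element of a reductive Levi subgroup $M$. We prove that its orbital integrals descend to $M$. The coefficients of the descent are finite sums of structure constants of the Iwahori--Hecke algebra. When $\sigma$ is a Frobenius and $G$ is symmetrizable, we obtain Kottwitz's classification in finite slope, Mazur's inequality with its converse, and the asymptotic size of the affine Deligne--Lusztig sets. The exponent is given by the classical dimension formula, and the leading coefficient is a weight multiplicity of the dual Kac--Moody algebra. The fundamental lemma for base change follows for the same classes.
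\end{abstract}

\section*{Introduction}

Let $G$ be, to begin with, a split reductive group over a non archimedean local field $\K$, with Iwahori subgroup $K_I$. Let $\sigma$ be an automorphism of $\K$. Two alcoves $C,C'\in G/K_I$ have a relative position $d^W(C,C')$ in the affine Weyl group $W$, and this leads to two counting problems. Counting triangles gives the structure constants of the Iwahori--Hecke algebra. Counting, for $b\in G$, the set
$$X_{\bw}(b\sigma)=\{C\mid d^W(C,b\sigma C)=\bw\}$$
gives traces on this algebra. For $\sigma=1$ these are the orbital integrals. When $\sigma$ is a Frobenius, one gets the points of an affine Deligne--Lusztig variety. There is a spherical variant $X_\mu(b\sigma)$, indexed by a dominant coweight $\mu$.

The second problem has a rich theory. In the Frobenius case, Kottwitz \cite{Ko85} classified the $\sigma$-conjugacy classes by a Newton point $\nu$ and an invariant $\kappa$. The set $X_\mu(b\sigma)$ is non empty exactly when $\kappa$ is the class of $\mu$ and Mazur's inequality $\nu\preceq\mu$ holds \cite{RR96,Ga10}. Its dimension was computed in \cite{GHKR06,Vi06,Ha15,Zh17}. Its components are counted by a weight multiplicity of the dual group \cite{Ni22,ZZ20}. At the Iwahori level one has the class polynomials of \cite{He14,HN14}. The cases $\sigma=1$ and $\sigma\neq1$ are compared by the fundamental lemma for base change \cite{Cl90,La90}.

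Suppose now that $G$ is a Kac--Moody group. Relative positions are only defined on a subsemigroup $G^+$, and the building is replaced by the masure $\I$ \cite{GR08,Ro16}. The spherical and Iwahori--Hecke algebras were built by Braverman, Kazhdan and Patnaik in the affine case \cite{BrK11,BrKP16}, and by Bardy-Panse, Gaussent and Rousseau in general \cite{GR14,BPGR16}. Bardy-Panse and Rousseau \cite{BPR} gave a positive formula for the structure constants of spherical elements. All of this concerns the first problem. We know of no work on the second one for Kac--Moody groups over local fields. The nearest results are those of Slodowy \cite{Sl85} and Baranovsky--Ginzburg \cite{BG96} on conjugacy in complex Kac--Moody and loop groups, and the work of He and Schremmer \cite{HS26} on the Hecke algebra of the vectorial Weyl group.

\begin{ques}
Do the elements of $G^+$ have Newton points? Are they classified by them, and what is the size of the sets $X_\bw(b\sigma)$ and $X_\mu(b\sigma)$?
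\end{ques}

The classical arguments use the metric of the building, a Haar measure on $G$, or the Coxeter generators of $W$. None of these is available. What remains is the open Tits preorder $<$ on $\I$ and the vectorial distance $d^v(x,y)$, defined for $x<y$. We work with the interior $G^\circ=\{b\in G\mid 0<b.0\}$ of $G^+$. It is the union of the double cosets $K_I\bw K_I$ with $\bw$ spherical.

Let $b\in G^\circ$ and $\phi=b\sigma$. We say that $b$ has \emph{finite slope} if the sequence $\frac1nd^v(0,\phi^n0)$ is bounded. This can fail, which is a new phenomenon. The \emph{basin} $\D(b)$ is the set of $C\in G/K_I$ lying between $\phi^{-n}0$ and $\phi^n0$ for some $n$. For untwisted affine groups it is all of $G/K_I$. The model elements, called \emph{standard}, are the $\theta=m\sigma$ with $m$ basic in a reductive Levi subgroup $M$, where $M$ is the centralizer of the Newton point (see \ref{standard}).

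\begin{theoA}
An element $b\in G^\circ$ has finite slope if, and only if, there are a standard element $\theta$ and a bijection $h:G/K_I\to\D(b)$ such that $h\theta=b\sigma h$, and $h$ agrees with an element of $G$ on every finite set.
\end{theoA}

So it is enough to study standard elements. Their sets $X_\bw(\theta)$ are infinite, and we count them modulo the centralizer, with the usual weights (see \ref{measure}).

\begin{theoB}
For $\theta$ standard and $\bw$ spherical, one has a finite sum
$$|X_\bw(\theta)|=\sum_{\bx}k_{\bw,\bx}\,|X^M_\bx(\theta)|,$$
where the $X^M_\bx(\theta)$ are the classical sets attached to $M$. Each $k_{\bw,\bx}$ is a finite sum of structure constants of the Iwahori--Hecke algebra of $G$. It is a polynomial in $q-1$ with coefficients in $\N$, where $q$ is the residual cardinality.
\end{theoB}

In particular, the orbital integrals of $G$ at standard elements converge whenever those of $M$ do. In the next statement $L(\mu)$ is the irreducible module of highest weight $\mu$ over the dual Kac--Moody algebra. The other notations are those of the reductive theory, recalled in \ref{frob}.

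\begin{theoC}
Suppose $G$ symmetrizable. Work over the maximal unramified extension of $\K$, with $\sigma$ the Frobenius. Up to the equivalence of Theorem A, the elements of finite slope are classified by their invariants $(\nu,\kappa)$. For $\mu$ dominant and spherical, $X_\mu(\theta)$ is non empty if, and only if, $\mu\in\kappa$ and $\nu\preceq\mu$. Its size over the unramified extension of degree $r$ is then asymptotic to
$$\dim L(\mu)_{\lambda_\theta}\cdot q^{\,r(\hgt(\mu-\nu)-\frac12\df\theta)}$$
as $r$ tends to infinity through the multiples of some integer $r_0$.
\end{theoC}

The main tool is to replace a point $x$ by the midpoint of $[x,\phi x]$, again and again. This is Birkhoff's curve shortening. It plays the role of the cyclic shifts of Deligne--Lusztig and of the gradient flow of \cite{HN14}. Midpoints are also used to straighten polygons by Kapovich, Leeb and Porti \cite{KLP}. For Theorem A, a straight polygon is the starting point of a contraction argument, modelled on \cite{GHKR10}. Theorem B is an analogue of Harish-Chandra's descent. Its usual proof is a change of variables in a unipotent group. We show instead that both sides obey the same recursion under the passage to midpoints.

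Section \ref{s1} lists the known results that we use. The tools are developed in Section \ref{s2}. Theorems A, B and C are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}. The fundamental lemma is in \ref{FL}.

\section{General framework}\label{s1}

\subsection{Vectorial data}\label{vect}

We fix a lattice $Y$ and free finite families $(\alpha_i)_{i\in I}$ in $Y^*$ and $(\alpha_i^\vee)_{i\in I}$ in $Y$, such that $(\alpha_j(\alpha_i^\vee))$ is a generalized Cartan matrix. The Weyl group $W^v$ acts on $V=Y\otimes\R$. We suppose it infinite, and set $W=W^v\ltimes Y$.

For $J\subset I$, let $W_J$ be the standard parabolic subgroup and $Q_J^\vee=\sum_{j\in J}\mathbb Z\alpha_j^\vee$, with $Q^\vee=Q^\vee_I$. A vector $\nu$ is \emph{dominant} if all $\alpha_i(\nu)\geq0$, and then $J(\nu)=\{i\mid\alpha_i(\nu)=0\}$. Let $F^v(J)$ be the set of dominant $\nu$ with $J(\nu)=J$, and $C^v_f=F^v(\emptyset)$. The set $J$ and the vectors in $W^vF^v(J)$ are \emph{spherical} if $W_J$ is finite. The spherical vectors form the interior $\mathcal T^\circ$ of the Tits cone $\mathcal T$. An element $\lambda.w\in W$ is spherical if $\lambda$ is.

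We write $\xi\preceq\xi'$ if $\xi'-\xi\in\sum_i\R_{\geq0}\alpha_i^\vee$. We fix a linear form $\hgt$ with all $\hgt(\alpha_i^\vee)=1$. If $d$ is dominant, $\hgt(d-wd)$ is the sum of the $\alpha(d)$ over the inversions $\alpha$ of $w$. So
\begin{equation}\label{e1}
\hgt(d-wd)\geq\min_{i\notin J}\alpha_i(d)\qquad\text{for }w\notin W_J.
\end{equation}
If $S\subset I$ is connected and not spherical, there is a form $\delta_S=\sum_{i\in S}c_i\alpha_i$ with all $c_i>0$ and $\delta_S(\alpha_j^\vee)\leq0$ for every $j\in I$ \cite[4.3]{K90}. Hence
\begin{equation}\label{e2}
\delta_S(\xi)>0\qquad\text{if }\xi\preceq\mu\text{ with }\mu\text{ dominant and spherical.}
\end{equation}
In particular a dominant $\xi\preceq\mu$ is spherical.

Let $J$ be spherical. We write $V^J$ for the space fixed by $W_J$, and $\bar\xi\in V^J$ for the $W_J$-average of $\xi$. The set
$$\Sigma_J=\{\xi\in V\mid \alpha_i(w\xi)>0\text{ for all }i\notin J,\ w\in W_J\}$$
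is an open convex cone. It consists of the $W_J$-conjugates of the dominant $\xi$ with $J(\xi)\subset J$.

\subsection{The masure}\label{masure}

Let $\K$ be a local field with residual cardinality $q$. Let $G$ be the group of $\K$-points of the (minimal) split Kac--Moody group of our root datum, with its usual subgroups $T,N,U^\pm$. It acts on the masure $\I=G.\A$, and $N$ acts on $\A=V$ through $W$; see \cite{GR08,Ro16} or the survey \cite{He26}. An automorphism $\sigma$ of $\K$ preserving the valuation acts on $G$ and on $\I$, and fixes $\A$ pointwise. The pointwise fixer of $\Omega\subset\I$ in a group $H$ is written $H_\Omega$.

One writes $x\leq y$ (resp. $x<y$) if, for some $g\in G$, the points $gx,gy$ are in $\A$ and $gy-gx$ is in $\mathcal T$ (resp. $\mathcal T^\circ$). Then $d^v(x,y)$ is the dominant conjugate of $gy-gx$. Both relations are transitive. The germ at $x$ of a segment $[x,y]$ is written $[x,y)$. The \emph{local faces} are the $G$-translates of the germs $\germ_x(x\pm wF^v(J))$, for $x\in\A$.

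In this article, \emph{chamber} means positive local chamber, with an arbitrary vertex. We compare chambers by comparing their vertices. Let $C_0^+=\germ_0(C_f^v)$, $\I_0=G.0$ and $\Ch=G.C_0^+=G/K_I$. The $G$-orbits of pairs $C<C'$ in $\Ch$ are indexed by the spherical elements $d^W(C,C')\in W$.

The following facts hold over any discretely valued field. Properties (M2) and (M3) have mirror versions, with $U^+$ in place of $U^-$ and the order reversed.

\smallskip\noindent
{\bf (M1)} \cite[1.8]{BPR}. If $x\leq y$, two local faces with vertices $x$ and $y$ lie in a common apartment. Two such apartments are exchanged by an element of $G$ fixing $[x,y]$ and both faces.

\smallskip\noindent
{\bf (M2)} \cite[1.4, 1.7]{BPR}. Every local face is moved into $\A$ by some $u\in U^-$. This defines the $U^-$-invariant retraction $\rho:\I\to\A$. Each $u\in U^-$ fixes some point $a\in\A$, and if it fixes $a$ it fixes $a-\overline{C_f^v}$.

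\smallskip\noindent
{\bf (M3)} \cite[\S\S5--6]{GR08}, \cite[2.9.5--6]{BPR}. Let $x\leq y$ and $d=d^v(x,y)$. The segment $[x,y]$, parametrized by $[0,1]$, is a finite union of pieces, each lying in a $U^-$-translate of $\A$. Its image by $\rho$ is a Hecke path. In particular its successive velocities are $w_1d,\dots,w_rd$, where the cosets $w_kW_{J(d)}$ decrease in the Bruhat order; so $w_1d\preceq\dots\preceq w_rd\preceq d$. If $w_1d=d$, the whole segment lies in one $U^-$-translate of $\A$. If $x,y\in\I_0$, then $\rho(y)-\rho(x)\in d+Q^\vee$.

\smallskip\noindent
{\bf (M4)} \cite[3.4]{BPR}. If $x<y<z$ and the germs $[y,x)$, $[y,z)$ are opposite, then $[x,y]\cup[y,z]$ is a segment.

\smallskip\noindent
{\bf (M5)} \cite[\S4]{GR08}, \cite[\S5]{Ro16}. If $\Omega\subset\A$ is a chamber, or a segment $[x,y]$ with $x<y$, then $G_\Omega=U^-_\Omega U^+_\Omega N_\Omega$.

\smallskip
By (M3), $\rho(y)-\rho(x)\preceq d^v(x,y)$. Moving $x$ and $z$ into $\A$ with $z-x$ dominant, one gets the triangle inequality
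\begin{equation}\label{e3}
d^v(x,z)\preceq d^v(x,y)+d^v(y,z)\qquad(x\leq y\leq z).
\end{equation}

\subsection{Counting results}\label{count}

{\bf (H1)} Let $C,C'\in\Ch$ with $d^W(C,C')=\bu$. The structure constant $a^\bu_{\bv,\bw}$ is the number of $D\in\Ch$ with $d^W(C,D)=\bv$ and $d^W(D,C')=\bw$. It is finite \cite{BPGR16}. If $\bv$ and $\bw$ are spherical, it is a polynomial in $q-1$ with coefficients in $\N$, which does not depend on $\K$ \cite[3.5, 3.6]{BPR}.

\smallskip\noindent
{\bf (H2)} For $\mu,\lambda\in Y$ with $\mu$ dominant, the number
$$n_\mu(\lambda)=\#\{x\in\I_0\mid\rho(x)=0,\ d^v(x,\lambda)=\mu\}$$
is finite. The series $\sum_\lambda n_\mu(\lambda)q^{\hgt(\lambda)}e^\lambda$ is the Satake transform of the double coset of $\mu$ \cite[\S5]{GR14}. In the symmetrizable case, $n_\mu(\lambda)$ is a polynomial in $q$ of degree at most $\hgt(\mu-\lambda)$. The coefficient in that degree is $\dim L(\mu)_\lambda$ (see \cite[\S\S5--6]{GR08} or \cite{BPGR19}). Here $L(\mu)$ is the irreducible highest weight module of the Kac--Moody algebra with simple roots $\alpha_i^\vee$.

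\section{Levi subgroups and midpoints}\label{s2}

\subsection{Retraction onto a building}\label{levi}

Let $J$ be spherical and $M=M_J$ the corresponding Levi subgroup, a split reductive group. One has $U^\pm=U_J^\pm\rtimes(U^\pm\cap M)$, and the groups $U_J^\pm$ are normalized by $M$ and $\sigma$ \cite[6.2]{Re02}. The subset $\I_M=M.\A$ of $\I$ is the extended Bruhat--Tits building of $M$. It is a product $\B\times V^J$, where $\B$ is the reduced building. So $y+\xi$ makes sense for $y\in\I_M$ and $\xi\in V^J$.

Let $d_M$ be the vectorial distance of $\I_M$, with $J$-dominant values. We write $y\ll y'$ if $d_M(y,y')\in\Sigma_J$. Then $y<y'$ and $d^v(y,y')=d_M(y,y')$. The relation $\ll$ is open, and it is transitive since $\Sigma_J$ is convex and $W_J$-stable. If $\nu_0\in F^v(J)$ and $y,y'$ stay in a bounded set, then $y\ll y'+t\nu_0$ for $t$ large.

\begin{lemm}
(a) There is a unique $U_J^-$-invariant retraction $\rho_M:\I\to\I_M$. It acts on chambers, commutes with $M$ and $\sigma$, and satisfies $\rho\circ\rho_M=\rho$.

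(b) Let $y\ll y'$. An element of $U_J^-$ fixing $y'$ fixes $y$. An element of $U_J^+$ fixing $y$ fixes $y'$.

(c) If $u\in U^\pm$ fixes a point of $\A$, so do its components in $U_J^\pm$ and in $M$.

(d) If $\Omega\subset\A$ is a chamber, or a segment with direction in $F^v(J)$, then $G_\Omega=(U_J^-)_\Omega\,M_\Omega\,(U_J^+)_\Omega$.
\end{lemm}

\begin{proof}
(a) By (M2), every point or chamber lies in $u\I_M$ for some $u\in U_J^-$. Suppose $uy=y'$ with $y,y'\in\I_M$. Conjugating by $M$, we may assume $y,y'\in\A$, and then $y'=\rho(uy)=y$. So $\rho_M$ is well defined, and the rest is clear.

(b) Conjugating by $M$, we may assume $y,y'\in\A$ with $y'-y$ dominant. Apply (M2) and its mirror version.

(c) If $u=u_Ju_M\in U^-$ fixes $a$, then $u_Ma=\rho_M(ua)=a$. The case of $U^+$ is symmetric.

(d) Here $N_\Omega\subset M$, and $M_\Omega$ normalizes $(U_J^\pm)_\Omega$. So (d) follows from (M5) and (c).
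\end{proof}

\subsection{Smoothness of the action}\label{smooth}

Fix $\lambda_0\in Y\cap C_f^v$ and a uniformizer $\varpi$. Let $G_n$ be the group generated by $U^+_{-n\lambda_0}$, by $U^-_{n\lambda_0}$ and by the elements of $T$ congruent to $1$ modulo $\varpi^n$. Subgroups of this kind were used by H\'ebert to define a topology on $G$ \cite{He23}. We prove what we need, over any discretely valued field.

\begin{lemm}
Each point and each chamber of $\I$ is fixed by $G_n$ for $n$ large. In particular its stabilizer in $M_J$ is open, for every spherical $J$.
\end{lemm}

\begin{proof}
A chamber is determined by the two ends of a regular segment, so we may consider only points. The claim holds for points of $\A$, by (M2). Now $G$ is generated by the groups $M=M_J$. So it is enough to show, for $g\in M$ and $n$ given, that $g^{-1}G_{n'}g\subset G_n$ for $n'$ large.

By \ref{levi}(c), $G_{n'}$ is generated by $(U_J^+)_{-n'\lambda_0}$, by $(U_J^-)_{n'\lambda_0}$, and by the subgroup $M_{n'}$ of $M$ defined in the same way as $G_{n'}$. The $M_n$ form a basis of neighbourhoods of $1$ in the reductive group $M$. So $g^{-1}M_{n'}g\subset M_n$ for $n'$ large. The vector $d_M(g^{-1}(-n'\lambda_0),-n\lambda_0)$ stays at bounded distance from $n'\lambda_0$, so it is eventually in $\Sigma_J$. By \ref{levi}(b), the group $g^{-1}(U_J^+)_{-n'\lambda_0}\,g$ then fixes $-n\lambda_0$. The case of $U_J^-$ is symmetric.
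\end{proof}

\subsection{Standard elements}\label{standard}

An element $\theta=m\sigma$, with $m\in M_J$, acts on $\B\times V^J$ by an isometry of $\B$ and a translation by some $\nu\in V^J$.

\begin{defi}
The element $\theta$ is \emph{standard}, with \emph{Newton point} $\nu$, if it has a fixed point in $\B$ and if $\nu\in F^v(J)$.
\end{defi}

There is then $z\in\I_M$ with $\theta(z+t\nu)=z+(t+1)\nu$ for all real $t$. We do not require $m\in G^\circ$.

\begin{lemm}
Let $\theta$ be standard, and $y,y'\in\I$.

(a) For $\psi\in\theta U_J^-$ one has $\rho(\psi^ny)=n\nu+O(1)$ as $n\to+\infty$.

(b) For $n$ large, $y<\theta^ny'$, and $d^v(y,\theta^ny)=n\nu+O(1)$.
\end{lemm}

\begin{proof}
(a) One has $\rho(\psi^ny)=\rho(\theta^n\rho_My)$. The point $\theta^n\rho_My$ stays at bounded distance from $z+n\nu$ in $\I_M$, and $\rho$ does not increase distances in $\I_M$.

(b) Write $y=uy_0$ with $u\in U_J^-$ and $y_0\in\I_M$. For $t$ large, $u$ fixes $z-t\nu$ by (M2) and \ref{levi}(b), and $z-t\nu\ll y_0$. So $z-t\nu<y$. Symmetrically $y<z+t\nu$ for $t$ large, and the same holds for $y'$. This gives the first claim. It also gives the upper bound for $d^v(y,\theta^ny)$, by \eqref{e3}. The lower bound follows from (a).
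\end{proof}

\subsection{Types and middle chambers}\label{middle}

A \emph{type} $\bt$ is a $G$-orbit of pairs of chambers $D<D'$. We write $d(\bt)$ for the vectorial distance of their vertices. Every type has a representative in $\A$, so it is stable under $\sigma$. The spherical elements of $W$ are the types contained in $\Ch\times\Ch$.

Let $(D,D')\in\bt$, with vertices $x,x'$, and let $e$ be the midpoint of $[x,x']$. The \emph{middle chamber} of the pair is the projection $E=pr_e(D')$ of \cite[2.1]{BPR}. It is the chamber at $e$ containing the open germs directed towards the points of $D'$. Its closure contains $[e,x')$, and it lies in every apartment containing $e$ and $D'$. Let $\bt_1$ be the type of $(D,E)$ and $\bt_2$ the type of $(E,D')$. They depend only on $\bt$.

\begin{lemm}
If $(D,E)\in\bt_1$ and $(E,D')\in\bt_2$, then $(D,D')\in\bt$ and $E$ is its middle chamber.
\end{lemm}

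\begin{proof}
Let $x,e,x'$ be the vertices. The condition $(E,D')\in\bt_2$ gives $E=pr_e(D')$. It also shows that $[e,x')$ is the germ in $\overline E$ whose direction is conjugate to $d(\bt)$. The condition $(D,E)\in\bt_1$ shows that $[e,x)$ is opposite to this same germ. By (M4), $e$ is the midpoint of $[x,x']$. So an apartment containing $D$ and $D'$ contains $E$. In an apartment, a chamber is determined by the type of the pair it forms with $E$. Hence $(D,E,D')$ is $G$-conjugate to the triple that defines $\bt_1$ and $\bt_2$.
\end{proof}

We now compose the two halves in the other order. For $(E,E')$ of type $\bt'$, set
$$a(\bt,\bt')=\#\{D\mid (E,D)\in\bt_2,\ (D,E')\in\bt_1\}\in\N\cup\{\infty\}.$$
We write $\bt\to\bt'$ if $a(\bt,\bt')\neq0$. Then $d(\bt')\preceq d(\bt)$, by \eqref{e3}. If $\phi\in G\sigma$ and $(D,\phi D)\in\bt$, with middle chamber $E$, then the type $\bt'$ of $(E,\phi E)$ satisfies $\bt\to\bt'$.

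\subsection{Straight types}\label{straight}

Let $J$ be spherical. The closure of a chamber $D$ has a unique face $F_J(D)$ of type $J$. If $x<y$ and $d^v(x,y)\in\Sigma_J$, all the chambers whose closure contains $[x,y)$ have the same face of type $J$. We write it $F_J(x,y)$. The negative face $F_J(y,x)$ at $y$ is defined in the same way.

\begin{defi}
A type $\bt$ is \emph{$J$-straight} if $d(\bt)\in\Sigma_J$ and if, for $(D,D')\in\bt$ with vertices $x,x'$, one has $F_J(D)=F_J(x,x')$, while $F_J(D')$ is opposite to $F_J(x',x)$.
\end{defi}

Equivalently, $\bt$ contains a pair in $\A$ of the form
\begin{equation}\label{e4}
\big(\germ_z(z+C_f^v),\ \germ_{z'}(z'+wC_f^v)\big),\qquad z'-z\in\Sigma_J,\quad w\in W_J.
\end{equation}

\begin{lemm}
Let $\nu$ be dominant and spherical, and $J=J(\nu)$. If $\bt\to\bt'$, with $d(\bt)$ and $d(\bt')$ close enough to $\nu$, then $\bt'$ is $J$-straight.
\end{lemm}

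\begin{proof}
Write $d=d(\bt)$ and $d'=d(\bt')$. We may assume that $d,d'\in\Sigma_J$ and $2\hgt(d-d')<\min_{i\notin J}\alpha_i(d)$. Take $E,D,E'$ as in the definition of $a(\bt,\bt')$, with vertices $e<y<e'$. By construction $F_J(E)=F_J(e,y)$, and $F_J(E')$ is opposite to $F_J(e',y)$. So it is enough to prove that $F_J(e',y)=F_J(e',e)$ and $F_J(e,y)=F_J(e,e')$.

Move $e,e'$ into $\A$ with $e'-e=d'$. Let $wd/2$ be the last velocity of $\rho([y,e'])$. By (M3), $\rho(y)-e\preceq d/2$ and $e'-\rho(y)\preceq wd/2$. Adding, we get $\hgt(d-wd)\leq2\hgt(d-d')$. So $w\in W_J$, by \eqref{e1}.

Choose $u\in U^-$ that moves into $\A$ a negative local chamber whose closure contains $[e',y)$. Then $u$ sends $F_J(e',y)$ to $\germ_{e'}(e'-F^v(J))=F_J(e',e)$. But $u$ fixes $e'$, so it fixes the latter face by (M2). This proves the first equality. The second one is its mirror version.
\end{proof}

\section{Normal form in finite slope}\label{s3}

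\subsection{Basins and isogenies}\label{basin}

Let $b\in G^\circ$ and $\phi=b\sigma$, so that $\phi^n0<\phi^{n+1}0$ for all $n$. The basin of $b$ is the $\phi$-stable set
$$\D(b)=\{C\in\Ch\mid \phi^{-n}C_0^+<C<\phi^nC_0^+\text{ for some }n\geq1\}.$$
To a standard element we attach the basin $\Ch$, in accordance with \ref{standard}(b). An \emph{isogeny} is a bijection between two basins that intertwines the two automorphisms and agrees with an element of $G$ on every finite set. It preserves $d^W$ and $d^v$. So it identifies the parts of the sets $X_\bw$ or $X_\mu$ that lie in the two basins.

\subsection{The normal form}\label{normal}

\begin{theo}
An element $b\in G^\circ$ has finite slope if, and only if, $b\sigma$ is isogenous to a standard element $\theta$. The Newton point of $\theta$ is then $\lim\frac1nd^v(0,(b\sigma)^n0)$.
\end{theo}

\begin{proof}
If there is an isogeny, \ref{standard}(b) gives the limit, hence the finite slope. Suppose conversely that $b$ has finite slope, and write $\phi=b\sigma$.

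\smallskip
1) \emph{A straight pair.} Let $D_0=C_0^+$, and let $D_{k+1}$ be the middle chamber of $(D_k,\phi D_k)$. Let $x_k$ be the vertex of $D_k$ and $d_k=d^v(x_k,\phi x_k)$. From $x_k<x_{k+1}<\phi x_k$ we get $0<x_k<\phi^k0$ for $k\geq1$. So, by \eqref{e3},
$$d^v(0,\phi^{n+k}0)\preceq d^v(0,x_k)+n\,d_k+d^v(x_k,\phi^k0).$$
Divide by $n$ and let $n\to\infty$. As the slope is finite, $\hgt(d_k)$ is bounded below independently of $k$. The sequence $(d_k)$ decreases for $\preceq$, so it converges. Its limit $\nu$ is dominant, and spherical by \eqref{e2}. Let $J=J(\nu)$ and $M=M_J$. By \ref{straight}, we may fix $k\geq1$ such that $(D_k,\phi D_k)$ is $J$-straight.

\smallskip
2) \emph{A first decomposition.} Choose $g_0\in G$ such that $g_0^{-1}(D_k,\phi D_k)$ is a pair $(C,C')$ as in \eqref{e4}, with vertices $z,z'$. Set $\phi_0=g_0^{-1}\phi g_0$. The chambers $C,C'\subset\A$ are $G$-conjugate, so $C'=m_0C$ with $m_0\in N$. The linear part of $m_0$ is in $W_J$, so $m_0\in M$. With $\theta_0=m_0\sigma$ we have $\phi_0\in\theta_0G_C$.

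The set $\Theta=M_z\theta_0M_z$ is compact. Fix $\nu_0\in F^v(J)$. As $z\ll z'$, there is $c>0$ such that $z+c\nu_0\ll\theta z$ for all $\theta\in\Theta$. Put
$$U^+(s)=(U_J^+)_{z-s\nu_0},\qquad U^-(t)=(U_J^-)_{z+t\nu_0}.$$
By \ref{levi}(b) these groups decrease with $s$ and $t$, and
\begin{equation}\label{e5}
\theta^{-1}U^+(s)\,\theta\subset U^+(s+c),\qquad \theta\,U^-(t)\,\theta^{-1}\subset U^-(t+c)\qquad(\theta\in\Theta).
\end{equation}
By \ref{levi}(d), for $s\geq0$ and $t>0$, the fixer of $[z-s\nu_0,z+t\nu_0]$ is $U^-(t)M_zU^+(s)$. It contains $U^+(s)U^-(t)$. Each element of $G_C$ fixes $[z,z+t\nu_0]$ for some $t>0$. So \eqref{e5} gives $\phi_0\in U^-(c)\,\Theta\,U^+(0)$.

\smallskip
3) \emph{Contraction.} Consider an element $u^-\theta u^+$, with $u^-\in U^-(t)$, $\theta\in\Theta$ and $u^+\in U^+(s)$. Write $u^+u^-=\tilde u^-\tilde m\tilde u^+$ in $U^-(t)M_zU^+(s)$. Conjugating by $u^+$ or by $(u^-)^{-1}$, we obtain
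\begin{align*}
u^+u^-\theta&=\tilde u^-\,(\tilde m\theta)\,(\theta^{-1}\tilde u^+\theta)\in U^-(t)\,\Theta\,U^+(s+c),\\
\theta u^+u^-&=(\theta\tilde u^-\theta^{-1})\,(\theta\tilde m)\,\tilde u^+\in U^-(t+c)\,\Theta\,U^+(s).
\end{align*}
We alternate these two operations, starting from $\phi_0$. This gives elements $g_j=g_0v_1\cdots v_j$ with
$$g_j^{-1}\phi g_j=u_j^-\theta_ju_j^+,\qquad\theta_j\in\Theta.$$
Here $v_j,u_j^-,u_j^+$ lie in $U^-(t_j)\cup U^+(t_j)$, with $t_j\geq0$ and $t_j\to\infty$. For any $n$, one has $U^\pm(t)\subset G_n$ when $t$ is large, by \ref{levi}(b). So, by \ref{smooth}, each point or chamber is fixed by $v_j$ and $u_j^\pm$ for $j$ large.

Therefore $g_jy$ is eventually constant, for every point or chamber $y$. Call its value $h(y)$. On each finite set $h$ agrees with some $g_j$, so $h$ is injective. Moreover $h(z)=x_k$. A subsequence of $(\theta_j)$ converges to some $\theta\in\Theta$. Along it, $\theta_jy=\theta y$ eventually, by \ref{smooth}, and so $\phi g_jy=g_j\theta y$. Thus $\phi h=h\theta$.

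\smallskip
4) \emph{The element $\theta$ is standard.} Let $z_0=z$, and let $z_{l+1}$ be the midpoint of $[z_l,\theta z_l]$ in $\I_M$. By induction $z_l\ll\theta z_l$ and $h(z_l)=x_{k+l}$. So $d_M(z_l,\theta z_l)=d_{k+l}$ tends to $\nu\in V^J$. Hence $\theta$ translates $V^J$ by $\nu$, and the infimum of its displacement in $\B$ is zero. For a cellular isometry of $\B$ this infimum is attained \cite{Br99}.

\smallskip
5) \emph{The image of $h$.} Each $y\in\I$ satisfies $\theta^{-n}z<y<\theta^nz$ for $n$ large, by \ref{standard}(b). As $0<h(z)<\phi^k0$, we get $h(\Ch)\subset\D(b)$.

Conversely let $E\in\D(b)$. By the same inequalities, $hC_-<E<hC_+$ with $C_\pm=\theta^{\pm n}C_0^+$ and $n$ large. For $j$ large one has $g_jC_\pm=hC_\pm$. Then $g_j^{-1}E$ is at $W$-distances from $C_-$ and $C_+$ that do not depend on $j$. By (H1) it lies in a fixed finite set. On this set $g_j=h$ for $j$ large, so $E=h(g_j^{-1}E)$.
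\end{proof}

\begin{remas}
1) Suppose that $b\in N\cap G^\circ$ and that its linear part has infinite order. The chambers $D_k$ stay in $\A$, so none of the pairs $(D_k,\phi D_k)$ is straight. Thus $b$ does not have finite slope.

2) If $G$ is untwisted affine, two points of $\I_0$ with different levels are comparable for $<$. This is the Cartan decomposition of \cite{BrK11,BrKP16}. So $\D(b)=\Ch$. In this case the theorem says that $b$ is $\sigma$-conjugate to a standard element in the closure of $G$ for pointwise convergence on $G/K_I$.
\end{remas}

\section{Descent to the Levi subgroup}\label{s4}

In this section $\theta$ is standard, with Newton point $\nu$. We write $J=J(\nu)$ and $M=M_J$.

\subsection{The problem}\label{measure}

Let $\Gamma$ be a closed unimodular subgroup of $M$ commuting with $\theta$, with a Haar measure. The stabilizer in $\Gamma$ of a point or chamber $y$ is open, by \ref{smooth}. It is compact, since it fixes $\rho_M(y)$. For a $\Gamma$-set $X$ with compact open stabilizers and an invariant function $f:X\to[0,\infty]$, we put
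$$\int_Xf=\sum_{x\in\Gamma\backslash X}\frac{f(x)}{\vol(\Gamma_x)},\qquad|X|=\int_X1.$$
If $p:X\to X'$ is equivariant, then $|X|=\int_{X'}\#p^{-1}(x')$. All the sums below have their terms in $[0,\infty]$, with $0\cdot\infty=0$.

For a type $\bt$ we consider the two sets of chambers
$$X_\bt=\{D\mid(D,\theta D)\in\bt\},\qquad X'_\bt=\{D\mid (D,\theta\rho_MD)\in\bt\}.$$
The first one is what we want to count, and the second one is governed by $\I_M$. We shall prove that $|X_\bt|=|X'_\bt|$.

For chambers $D_0,E_0\subset\I_M$, set
$$R_\bt(D_0,E_0)=\#\{D\mid\rho_MD=D_0,\ (D,E_0)\in\bt\}.$$
This function is invariant under $M$ and $\sigma$. The count is unchanged if $E_0$ is replaced by any $E$ with $\rho_ME=E_0$, because $E\in U_J^-E_0$.

\subsection{A common recursion}\label{rec}

\begin{lemm}
One has $|X_\bt|=\sum_{\bt'}a(\bt,\bt')\,|X_{\bt'}|$ and $|X'_\bt|=\sum_{\bt'}a(\bt,\bt')\,|X'_{\bt'}|$.
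\end{lemm}

\begin{proof}
By \ref{middle}, $X_\bt$ is the set of pairs $(D,E)$ with $(D,E)\in\bt_1$ and $(E,\theta D)\in\bt_2$. The first condition also reads $(\theta D,\theta E)\in\bt_1$. So the fibre above $E\in X_{\bt'}$ has $a(\bt,\bt')$ elements. This is the first formula.

In the same way, $X'_\bt$ is the set of pairs $(D,E)$ with $(D,E)\in\bt_1$ and $(E,\theta\rho_MD)\in\bt_2$. Send such a pair to $(D_0,E_0)=(\rho_MD,\rho_ME)$. Choosing $E$ first, and then $D$, we find
$$|X'_\bt|=\int_{(D_0,E_0)}R_{\bt_1}(D_0,E_0)\,R_{\bt_2}(E_0,\theta D_0).$$
Now let $Z$ be the set of pairs $(E,D)$ with $(E,D)\in\bt_2$ and $(D,\theta\rho_ME)\in\bt_1$. Projecting to $E$ gives $|Z|=\sum a(\bt,\bt')|X'_{\bt'}|$. Projecting to $(D_0,E_0)=(\theta^{-1}\rho_MD,\rho_ME)$ gives
$$|Z|=\int_{(D_0,E_0)}R_{\bt_1}(\theta D_0,\theta E_0)\,R_{\bt_2}(E_0,\theta D_0).$$
The two integrals are equal, as $R_{\bt_1}$ is $\theta$-invariant.
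\end{proof}

\subsection{Periodic polygons}\label{poly}

If $D$ is in $X_\bt$ or in $X'_\bt$, there is $\psi\in\theta U_J^-$ with $(D,\psi D)\in\bt$. In the first case $\psi=\theta$. In the second case $\psi=\theta u$, where $uD=\rho_MD$.

\begin{lemm}
Let $\psi\in\theta U_J^-$ and $(D,\psi D)\in\bt$. Let $x$ be the vertex of $D$, $x_0=\rho_Mx$ and $d=d(\bt)$.

(a) One has $\nu\preceq d$.

(b) If $\bt$ is $J'$-straight, for some spherical $J'$, then $\nu\in\conv(W_{J'}d)$.

(c) If $\bt$ is $J$-straight, then $x_0\ll\theta x_0$ and $[x,\psi x]=u[x_0,\theta x_0]$ for some $u\in U_J^-$.
\end{lemm}

\begin{proof}
(a) By (M3), $\rho(\psi^nx)-\rho(x)\preceq nd$. By \ref{standard}(a) the left side is $n\nu+O(1)$.

(b) Write $y_n=\psi^nx$. Consider the image by $\rho$ of the polygon $\bigcup_{n\geq0}[y_n,y_{n+1}]$. Its velocities are of the form $wd$, and $J(d)\subset J'$. We claim that the cosets $wW_{J'}$ decrease along it for the Bruhat order. Along each side this is (M3). At a corner, the faces $F_{J'}(y_n,y_{n-1})$ and $F_{J'}(y_n,y_{n+1})$ are opposite, since $\bt$ is straight. So there is a short segment through $y_n$ whose two germs lie in these faces. Its image defines the same two cosets as the polygon just before and just after $y_n$. So (M3) applies again, and the claim follows.

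The cosets are therefore eventually equal to some $wW_{J'}$. By \ref{standard}(a), we get
$$w^{-1}\nu\in\conv(W_{J'}d)\subset\Sigma_{J'}.$$
The dominant conjugate of an element of $\Sigma_{J'}$ is in its $W_{J'}$-orbit. So $\nu\in\conv(W_{J'}d)$.

(c) Here $J'=J$ and $\nu$ is fixed by $W_J$. The last argument gives $w^{-1}\nu=\nu$, so $w\in W_J$. For $n$ large, an element of $MU_J^-$ then moves $[y_n,y_{n+1})$ to a germ of $\A$ with direction $d$. By (M3), an element of $MU_J^-$ moves the whole segment $[y_n,y_{n+1}]$ into $\A$, with direction $d$. So this segment is a $U_J^-$-translate of a segment $[y,y']\subset\I_M$ with $y\ll y'$. This property is preserved by $\psi^{-n}$. Applying $\rho_M$ identifies the ends, and gives (c).
\end{proof}

\subsection{The straight case}\label{leaf}

\begin{lemm}
If $\bt$ is $J$-straight, then $X_\bt=X'_\bt$.
\end{lemm}

\begin{proof}
It is enough to show that each $D\in X_\bt\cup X'_\bt$ lies in $\I_M$. Take $\psi,x,x_0,u$ as in \ref{poly}. We first prove that $u$ fixes $\theta x_0$.

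If $D\in X'_\bt$, then $\psi x=\theta x_0$, and this is clear. If $D\in X_\bt$, we have $x=ux_0$ and $\theta x=u\theta x_0$. Set $u_k=\theta^ku\theta^{-k}$. Then $u_0^{-1}u_1$ fixes $\theta x_0$, so $u_k^{-1}u_{k+1}$ fixes $\theta^{k+1}x_0$. By \ref{levi}(b) it fixes $\theta x_0$, for every $k\geq0$. Hence $u\theta x_0=u_k\theta x_0$ for all $k$. But $u$ fixes some $a\in\A$, so $u_k$ fixes $\theta^ka$, and $\theta x_0\ll\theta^ka$ for $k$ large. Thus $u\theta x_0=\theta x_0$.

By \ref{levi}(b), $u$ fixes $[x_0,\theta x_0]$. So $[x,\psi x]\subset\I_M$, and
$$F_J(D)=F_J(x,\psi x)=\germ_x(x+F^v(J))\subset\I_M.$$
Write $D=u'\rho_MD$ with $u'\in U_J^-$. Then $u'$ fixes this face, hence the point $x+\varepsilon\nu$ for small $\varepsilon>0$. By \ref{levi}(b) it fixes a neighbourhood of $x$ in $\I_M$. So $D=\rho_MD$.
\end{proof}

\subsection{The comparison}\label{compare}

\begin{theo}
For every type $\bt$ one has $|X_\bt|=|X'_\bt|$.
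\end{theo}

\begin{proof}
Iterate \ref{rec} $k$ times. Both numbers become sums over the chains $\bt=\bt^0\to\bt^1\to\dots\to\bt^k$, with the same coefficients, of $|X_{\bt^k}|$ and $|X'_{\bt^k}|$ respectively. Call a chain \emph{useful} if $X_{\bt^k}\cup X'_{\bt^k}\neq\emptyset$. By \ref{rec}, the same then holds for every $\bt^j$. With $d_j=d(\bt^j)$, \ref{poly}(a) gives
$$\nu\preceq d_k\preceq\dots\preceq d_0.$$
By \ref{leaf}, it is enough to find $k$ such that every useful chain of length $k$ ends with a $J$-straight type.

By \ref{straight}, there is $\eta>0$ such that $\bt^k$ is $J$-straight as soon as $\hgt(d_{k-1}-\nu)<\eta$. Suppose there are arbitrarily long useful chains with $\hgt(d_{k-1}-\nu)\geq\eta$. Each of them has a step $j\leq k-2$ with $\hgt(d_j-d_{j+1})\leq\hgt(d_0-\nu)/(k-1)$. The set $\{d\mid\nu\preceq d\preceq d_0\}$ is compact. So, along a subsequence of these chains, $d_j$ and $d_{j+1}$ tend to a common limit $\nu'$. It is dominant, spherical by \eqref{e2}, and $\hgt(\nu'-\nu)\geq\eta$.

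Let $J'=J(\nu')$. By \ref{straight}, $\bt^{j+1}$ is eventually $J'$-straight. So $\nu\in\conv(W_{J'}d_{j+1})$, by \ref{poly}(b). These convex sets shrink to $\{\nu'\}$. Thus $\nu=\nu'$, a contradiction.
\end{proof}

\subsection{The main formula}\label{main}

Let $I_M$ be the fixer of $C_0^+$ in $M$, an Iwahori subgroup of $M$. For $\bx\in W_J\ltimes Y$, let $X^M_\bx(\theta)$ be the set of elements of $M/I_M$ in relative position $\bx$ with their image by $\theta$. For $\bx=\lambda.w$ it is empty unless $\bar\lambda=\nu$.

Let ${}^JW$ be the set of minimal representatives of $W_J\backslash W^v$. The chambers of $\Ch$ contained in $\I_M$ form the disjoint $M$-orbits of the $vC_0^+$, for $v\in{}^JW$. Each $vC_0^+$ has stabilizer $I_M$ in $M$, and is fixed by $\sigma$. For $\bw$ spherical we put
$$k_{\bw,\bx}=\sum_{v\in{}^JW}R_\bw(vC_0^+,\bx vC_0^+).$$

\begin{theo}
One has $|X_\bw(\theta)|=\sum_\bx k_{\bw,\bx}\,|X^M_\bx(\theta)|$, the sum being over the $\bx=\lambda.w$ with $\bar\lambda=\nu$. Only finitely many pairs $(v,\bx)$ contribute. Each $R_\bw(vC_0^+,\bx vC_0^+)$ is a structure constant $a^\bu_{\bv,\bw}$, with $\bv$ spherical and $\bu,\bv$ independent of $\K$. So $k_{\bw,\bx}$ is a universal polynomial in $q-1$ with coefficients in $\N$.
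\end{theo}

\begin{proof}
By \ref{compare}, $|X_\bw(\theta)|=|X'_\bw|=\int_{D_0}R_\bw(D_0,\theta D_0)$. Splitting the chambers $D_0$ according to $v$ and $\bx$ gives the formula.

Write $\mu=d(\bw)$, $D_0=vC_0^+$ and $D_1=\bx D_0$. The vertex of $D_1$ is $\lambda$. Consider a chamber $D$ counted by $R_\bw(D_0,D_1)$, with vertex $x$. Then $\rho_Mx=0$ and $d^v(x,\lambda)=\mu$.

\smallskip
1) \emph{Finiteness.} Acting by $N_0\cap M$ and using (M3), we see that all $W_J$-conjugates of $\lambda$ are $\preceq\mu$. As $\bar\lambda=\nu$, there are finitely many $\lambda$, hence finitely many $\bx$. For each $\lambda$ there are finitely many $x$, by (H2). The germ $[x,\lambda)$ is spherical, so it is in the closure of finitely many chambers. The chamber $D$ is at a gallery distance bounded in terms of $\bw$ from one of them. So there are finitely many $D$, and $D$ determines $v$.

\smallskip
2) \emph{Structure constants.} Choose $\nu_0\in Y\cap F^v(J)$. Let $C=D_0-n\nu_0$, with $n$ so large that $C<D_1$. Put $\bv=d^W(C,D_0)$ and $\bu=d^W(C,D_1)$. Then $a^\bu_{\bv,\bw}$ is the number of $D\in G_C.D_0$ with $d^W(D,D_1)=\bw$. In the decomposition \ref{levi}(d) of $G_C$, the factors $M_C$ and $(U_J^+)_C$ fix $D_0$. So $G_C.D_0=(U_J^-)_C.D_0$. It remains to show that every $D$ counted by $R_\bw(D_0,D_1)$ is in this orbit, for $n$ large independently of $D$ and $\K$.

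Write $D=u_0D_0$ with $u_0\in U_J^-$. By (M3), $[x,\lambda]$ is a union of successive pieces contained in $u_1\I_M,\dots,u_r\I_M$, with $u_l\in U_J^-$. Put $u_{r+1}=1$. Each $u_l^{-1}u_{l+1}$ fixes a point $p_l$ of the path $\rho_M([x,\lambda])$, which starts at $0$. This path has the same length as $\rho([x,\lambda])$, for a $W_J$-invariant Euclidean norm. The velocities of the latter path are $\preceq\mu$, and their mean is $\lambda$. So the length is bounded in terms of $\mu$ and $\lambda$ only.

Hence $-n\nu_0\ll p_l$ for all $l$, as soon as $n$ exceeds a bound depending only on $\mu$ and $\lambda$. By \ref{levi}(b), each $u_l^{-1}u_{l+1}$ then fixes $C$. So $u_0$ fixes $C$, as required.

The last assertion follows from (H1). Note that a polynomial in $q-1$ with coefficients in $\N$ vanishes for one $q\geq2$ only if it is zero. So the finite set of step 1) does not depend on $\K$.
\end{proof}

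\subsection{Consequence}\label{sph}

Let $\mu\in Y$ be dominant and spherical, and let $\lambda\in Y$ be $J$-dominant. We set
$$X_\mu(\theta)=\{x\in\I_0\mid d^v(x,\theta x)=\mu\},\qquad X^M_\lambda(\theta)=\{x\in M.0\mid d_M(x,\theta x)=\lambda\},$$
$$n_{\mu,\lambda}=\#\{x\in\I_0\mid\rho_Mx=0,\ d^v(x,\lambda)=\mu\}.$$
Let $n^M_\lambda(\lambda')$ be the number of (H2) for the group $M$. Sorting the points $x$ according to $\rho_Mx$, we get
\begin{equation}\label{e6}
n_\mu(\lambda')=\sum_\lambda n_{\mu,\lambda}\,n^M_\lambda(\lambda').
\end{equation}

\begin{coro}
One has $|X_\mu(\theta)|=\sum_\lambda n_{\mu,\lambda}\,|X^M_\lambda(\theta)|$. The sum is over the finitely many $J$-dominant $\lambda\preceq\mu$ with $\bar\lambda=\nu$.
\end{coro}

\begin{proof}
Let $x,y\in\I_0$ with $d^v(x,y)=\mu$. The chambers at $x$ whose closure contains $[x,y)$ are finite in number, say $c$, and $c$ depends only on $\mu$. They are exactly the chambers $D$ at $x$ such that $d^W(D,D')\in\mu.W^v$ for the chambers $D'$ at $y$. Now add the identities $|X_{\mu.w}|=|X'_{\mu.w}|$ over $w\in W^v$, and divide by $c$. This gives
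$$|X_\mu(\theta)|=\big|\{x\in\I_0\mid d^v(x,\theta\rho_Mx)=\mu\}\big|.$$
It remains to sort these points according to $\rho_Mx$.
\end{proof}

\section{The Frobenius case}\label{s5}

\subsection{Notations}\label{frob}

From now on the Cartan matrix is symmetrizable. Let $\K_r$ be the unramified extension of degree $r$ of $\K$. Let $\K^{ur}$ be the union of the $\K_r$, with completion $\breve\K$, and let $\sigma$ be the Frobenius. The groups, masures and basins over $\K^{ur}$ are the inductive limits of those over the $\K_r$. We write $|\cdot|_r$ for a count made over $\K_r$.

Let $B$ be the set of pairs $(\nu,\kappa)$ with the following properties. The vector $\nu$ is dominant and spherical, and the class $\kappa\in Y/Q^\vee$ contains some $\lambda_1$ with $\bar\lambda_1=\nu$, the average being taken for $J=J(\nu)$. The class $\lambda_1+Q_J^\vee$ is determined by $(\nu,\kappa)$, because $Q^\vee\cap\R Q_J^\vee=Q_J^\vee$.

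This class defines an element of length zero in $W_J\ltimes Y$. We lift it to an element $m\in N(\K)\cap M$, in the group generated by the $\lambda(\varpi)$, $\lambda\in Y$, and the usual lifts of the simple reflections. Then $\theta_{\nu,\kappa}=m\sigma$ is standard, with Newton point $\nu$. By Kottwitz \cite{Ko85}, these elements represent all basic $\sigma$-conjugacy classes of $M(\breve\K)$ with Newton point in $F^v(J)$.

Write $\theta=\theta_{\nu,\kappa}$, and let $\Gamma$ be its centralizer in $M(\breve\K)$. This is the group of $\K$-points of an inner form of $M$. It lies in $M(\K_r)$ when $r$ is divisible enough, since $m^r$ is then central in $M$. We give volume $1$ to its parahoric subgroups of maximal volume. The \emph{defect} $\df\theta$ is the difference between the $\K$-ranks of $M$ and $\Gamma$. Finally, $\lambda_\theta$ is the unique element of $\lambda_1+Q_J^\vee$ such that $\nu-\lambda_\theta\in\sum_{j\in J}[0,1[\,\alpha_j^\vee$.

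\subsection{Classification}\label{class}

\begin{theo}
Let $b\in G^\circ(\K^{ur})$ have finite slope. Then $b\sigma$ is isogenous to $\theta_{\nu,\kappa}$ for exactly one pair $(\nu,\kappa)\in B$.
\end{theo}

\begin{proof}
Apply \ref{normal} over a field $\K_r$ over which $b$ is defined. Lemma \ref{smooth} holds over $\K^{ur}$. So the elements $g_j$ converge pointwise over $\K^{ur}$, and $h\theta=b\sigma h$ there. Step 5) applies over each finite unramified extension of $\K_r$. Hence $b\sigma$ is isogenous over $\K^{ur}$ to a standard element $m'\sigma$.

The element $m'$ is basic in $M$. So some $g\in M(\breve\K)$ conjugates $m'\sigma$ to one of the $\theta_{\nu,\kappa}$. Approximate $g$ by elements of $M(\K^{ur})$. By \ref{smooth}, these elements and their inverses converge pointwise on the masure. The limit is an isogeny between $m'\sigma$ and $\theta_{\nu,\kappa}$.

The Newton point is invariant under isogeny, by \ref{standard}(b). For $y,y'\in\I_0$, let $\kappa(y,y')$ be the class of $\rho(y')-\rho(y)$ in $Y/Q^\vee$. By \ref{standard}(b), there is $y''\in\I_0$ larger than both points. By (M3), $\kappa(y,y')$ is the class of $d^v(y,y'')-d^v(y',y'')$. So it is invariant under $G$ and $\sigma$. It follows that, for $\phi\in G\sigma$, the class $\kappa(y,\phi y)$ does not depend on $y$ and is invariant under isogeny. For $\theta_{\nu,\kappa}$ and $y=0$ it is $\kappa$.
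\end{proof}

\subsection{A lemma on weights}\label{weights}

The following is the analogue of the combinatorial statement that yields the converse of Mazur's inequality \cite{Ga10}. The proof adapts the argument of \cite[11.2]{K90}.

\begin{lemm}
Let $(\nu,\kappa)\in B$, and let $\mu\in\kappa$ be dominant and spherical, with $\nu\preceq\mu$. Then $L(\mu)$ has a weight in $\lambda_1+Q_J^\vee$.
\end{lemm}

\begin{proof}
For a weight $\lambda$ of $L(\mu)$ and $i\notin J$, let $c_i\in\mathbb Z$ be the coefficient of $\alpha_i^\vee$ in $\lambda-\lambda_1$. It is also its coefficient in $\gamma=\bar\lambda-\nu$. For $\lambda=\mu$ all $c_i$ are $\geq0$. Among the weights with this property, choose one with $\sum c_i$ minimal. Then $\gamma\succeq0$, since it is $\sum c_i\,\overline{\alpha_i^\vee}$.

If $c_i>0$, then $\alpha_i(\bar\lambda)\leq0$. Otherwise $\alpha_i(w\lambda)>0$ for some $w\in W_J$, and the weight $w\lambda-\alpha_i^\vee$ contradicts minimality. Also $\alpha_j(\bar\lambda)=0$ for $j\in J$. So $\alpha_i(\gamma)\leq\alpha_i(\bar\lambda)\leq0$ for every $i$ in the support of $\gamma$.

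By \cite[4.3]{K90}, a connected component $S$ of this support cannot be spherical. Then $\delta_S(\bar\lambda)\leq0$, while $\bar\lambda\preceq\mu$. This contradicts \eqref{e2}. So $\gamma=0$, and all $c_i$ vanish.
\end{proof}

\subsection{Affine Deligne--Lusztig sets}\label{adl}

\begin{theo}
Let $\theta=\theta_{\nu,\kappa}$, and let $\mu\in Y$ be dominant and spherical. Then $X_\mu(\theta)$ is non empty over $\K^{ur}$ if, and only if, $\mu\in\kappa$ and $\nu\preceq\mu$. In this case $\dim L(\mu)_{\lambda_\theta}>0$, and
$$|X_\mu(\theta)|_r\sim\dim L(\mu)_{\lambda_\theta}\cdot q^{\,r(\hgt(\mu-\nu)-\frac12\df\theta)}$$
as $r$ tends to infinity through the multiples of some integer $r_0$.
\end{theo}

\begin{proof}
Let $x\in X_\mu(\theta)$. Then $\mu\in\kappa(x,\theta x)=\kappa$. Also $\rho(\theta^nx)-\rho(x)\preceq n\mu$, so $\nu\preceq\mu$ by \ref{standard}(a). Suppose conversely that these two conditions hold. We use Corollary \ref{sph} over $\K_r$. Only the $\lambda\in\lambda_1+Q_J^\vee$ contribute to it.

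Let $L_M(\lambda)$ be the irreducible module of highest weight $\lambda$ for the dual group of $M$. Let $m_\lambda$ be its multiplicity in $L(\mu)$, so that
$$\dim L(\mu)_{\lambda'}=\sum_\lambda m_\lambda\dim L_M(\lambda)_{\lambda'}.$$
For $J$-dominant $\lambda'$, the system \eqref{e6} is unitriangular. Compare it with the last identity, using (H2) for $G$ and for $M$. By descending induction on $\lambda$, the number $n_{\mu,\lambda}$ over $\K_r$ is a polynomial in $q^r$, and
\begin{equation}\label{e7}
n_{\mu,\lambda}=(m_\lambda+o(1))\,q^{r\hgt(\mu-\lambda)}.
\end{equation}

We now use the reductive theory. Let $\lambda\in\lambda_1+Q_J^\vee$ be $J$-dominant. As $\theta$ is basic in $M$, the variety $X^M_\lambda(\theta)$ is non empty \cite{Ga10}. Its dimension is $\hgt(\lambda-\nu)-\frac12\df\theta$ \cite{GHKR06,Vi06,Ha15,Zh17}. The group $\Gamma$ has $\dim L_M(\lambda)_{\lambda_\theta}$ orbits on its components of top dimension \cite{Ni22,ZZ20}. Their stabilizers are parahoric subgroups of maximal volume \cite{HZZ}. So the Lang--Weil estimate gives, as in \cite{ZZ20},
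\begin{equation}\label{e8}
|X^M_\lambda(\theta)|_r\sim\dim L_M(\lambda)_{\lambda_\theta}\cdot q^{\,r(\hgt(\lambda-\nu)-\frac12\df\theta)}
\end{equation}
along the multiples of some $r_0$, with a non zero coefficient.

Multiply \eqref{e7} by \eqref{e8}. The exponent no longer depends on $\lambda$, and the coefficients add up to $\dim L(\mu)_{\lambda_\theta}$. By \ref{weights}, some $m_\lambda$ is non zero. So this sum is positive, and $X_\mu(\theta)\neq\emptyset$.
\end{proof}

\begin{NB}
If $g.0\in X_\mu(\theta)$, then $g^{-1}\theta g=b\sigma$ with $d^v(0,b.0)=\mu$, and $\D(b)=\Ch$ by \ref{standard}(b). So the theorem also lists the isogeny classes of finite slope that meet the double coset of $\mu$. There may be infinitely many. In type $A_1^{(1)}$, take for $\mu$ the basic weight of the dual algebra and $\nu=\mu-n\delta$, with $\delta$ its null root and $\kappa$ the class of $\mu$. Then $|X_\mu(\theta)|_r\sim p(n)\,q^{2nr}$, where $p(n)$ is the number of partitions of $n$.
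\end{NB}

\subsection{Base change}\label{FL}

Suppose $\K$ of characteristic zero, and fix $r$. Let $f$ be a finitely supported function on the dominant spherical coweights, seen in the spherical Hecke algebra of $G(\K_r)$. Put $n_f=\sum_\mu f(\mu)n_\mu$, computed over $\K_r$. Its \emph{base change} $f'$ is obtained by the substitution $e^\lambda\mapsto e^{r\lambda}$ in the Satake transform. By the Satake isomorphism of \cite{GR14}, it exists in the spherical Hecke algebra of $G(\K)$. By (H2) it is characterized by
$$n_{f'}(r\lambda)=n_f(\lambda),\qquad n_{f'}=0\ \text{ outside }rY.$$
Its support may be infinite, but it lies below finitely many spherical coweights.

For $\theta$ standard, the orbital integral of $f$ is $O_\theta(f)=\sum_\mu f(\mu)|X_\mu(\theta)|$. Here we take for $\Gamma$ the centralizer of $\theta$ in $M(\K_r)$. We define $O_\gamma(f')$ in the same way over $\K$, for $\gamma$ standard with respect to the trivial automorphism.

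\begin{coro}
Let $\gamma\in M(\K)$ be standard, and strongly regular semisimple in $M$. Then, for compatible measures on the centralizers,
$$\sum_{\gamma'}O_{\gamma'}(f')=\sum_\delta O_{\delta\sigma}(f).$$
Here $\gamma'$ runs over the conjugacy classes of $M(\K)$ in the stable class of $\gamma$. The element $\delta$ runs over the $\sigma$-conjugacy classes of $M(\K_r)$ whose norm is this stable class.
\end{coro}

\begin{proof}
Let $r\nu$ be the Newton point of $\gamma$. All the $\gamma'$ are standard with Newton point $r\nu$, and all the $\delta\sigma$ are standard with Newton point $\nu$. Put $f_M(\lambda)=\sum_\mu f(\mu)n_{\mu,\lambda}$ if $\bar\lambda=\nu$, and $f_M(\lambda)=0$ otherwise. Define $f'_M$ in the same way over $\K$, with $r\nu$. These are finitely supported elements of the spherical Hecke algebras of $M(\K_r)$ and $M(\K)$. By \eqref{e6}, $f'_M$ is the base change of $f_M$. By \ref{sph}, the orbital integrals of $f$ and $f'$ in the statement equal those of $f_M$ and $f'_M$ in $M$. The identity is therefore the fundamental lemma of Clozel and Labesse for $M$ \cite{Cl90,La90}.
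\end{proof}

\subsection{Conclusion}

Theorem A is \ref{normal}, Theorem B is \ref{main}, and Theorem C is the union of \ref{class} and \ref{adl}. They answer the question of the introduction for the elements of $G^\circ$ of finite slope. Three points are not treated here. We do not classify the elements of infinite slope, nor those of $G^+\setminus G^\circ$. Outside the untwisted affine case we work basin by basin, and we do not claim that $\D(b)=\Ch$. Finally, we put no scheme structure on $X_\mu(\theta)$: its dimension and its number of components appear only through point counts.

\end{document}
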